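\documentclass[leqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand*\RR{\mathbb{R}}
\newcommand*\NN{\mathbb{N}}
\newcommand*\ZZ{\mathbb{Z}}
\newcommand*\TT{\mathbb{T}}
\newcommand*\EE{\mathbb{E}}
\newcommand*\HH{\mathcal{H}}
\newcommand*\LL{\mathcal{L}}
\newcommand*\MM{\mathcal{M}}
\newcommand*\al{\alpha}
\newcommand*\be{\beta}
\newcommand*\te{\theta}
\newcommand*\va{\varphi}
\newcommand*\ve{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title[Two-sided Hardy's inequality]{Two-sided Hardy's inequality for trigonometric and Jacobi expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}

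\begin{document}

\begin{abstract}
It is an old question whether $\sum_{n>0}|\hat f(n)|/n$ is dominated by $\Vert f\Vert_1+\sum_{n>0}|\hat f(-n)|/n$ for every integrable function on the circle. We prove this for the sums over $n\le N$, with $\Vert f\Vert_1$ multiplied by $(\log\log N)^{2+\ve}$. Earlier results lose a power of $\log N$. In higher dimensions the negative half-line can be replaced by any open cone. We transfer the inequality to a class of orthonormal systems which includes the Jacobi trigonometric functions. Unless both Jacobi parameters are half-integers, the negative side then needs a factor $\log\log N$, and this factor is sharp.
\end{abstract}

\maketitle
\footnotetext{\emph{2020 Mathematics Subject Classification:} Primary: 42A16, 42C10; Secondary: 42B05, 42B30, 94A17.\\
\emph{Key words and phrases:} Hardy's inequality, Fourier coefficients, Jacobi expansions, von Neumann entropy, Poincar\'e inequality.}

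\section{Introduction}

Hardy's inequality \cite{HL} says that
\begin{equation}\label{eq:H}
\sum_{n\ge1}\frac{|\hat f(n)|}{n}\lesssim\Vert f\Vert_1
\end{equation}
for every integrable function on the circle whose Fourier coefficients with negative indices vanish. Kanjin \cite{Kanjin} found analogues for Hermite and Laguerre expansions, and Kanjin and Sato \cite{KS} for Jacobi expansions. Plewa \cite{Plewa} determined the sharp exponents for these systems on all Hardy spaces $H^p$, $0<p\le1$, and in all dimensions.

With the exponents known, it remains to ask how much cancellation such an inequality needs. The Fej\'er kernels show that \eqref{eq:H} fails for general $f$. The natural relaxation is to measure the negative coefficients in the same way as the positive ones:
\begin{equation}\label{eq:conj}
\sum_{n\ge1}\frac{|\hat f(n)|}{n}\lesssim\Vert f\Vert_1+\sum_{n\ge1}\frac{|\hat f(-n)|}{n},\qquad f\in L^1(\TT).
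\end{equation}
Whether this two-sided inequality holds is an open problem, studied in the wake of the proof of Littlewood's conjecture by McGehee, Pigno, and Smith \cite{MPS}; see \cite{Klemes,Sab1,Sab2}. The closest result is due to Klemes \cite{Klemes}, who proved in 1993 the version with quadratic means,
\begin{equation}\label{eq:Klemes}
\sum_{j\ge1}\Big(4^{-j}\sum_{4^{j-1}\le n<4^j}|\hat f(n)|^2\Big)^{1/2}\lesssim\Vert f\Vert_1+\sum_{j\ge1}\Big(4^{-j}\sum_{4^{j-1}\le n<4^j}|\hat f(-n)|^2\Big)^{1/2}.
\end{equation}
Since $|\hat f|^2\le\Vert f\Vert_1|\hat f|$, it gives \eqref{eq:conj} for the sums over $n\le N$ with a constant of order $(\log N)^{1/2}$. We do not know of a better bound in the literature.

In this paper we prove that for every $\ve>0$
\begin{equation}\label{eq:intro}
\sum_{n=1}^N\frac{|\hat f(n)|}{n}\lesssim(\log\log N)^{2+\ve}\Vert f\Vert_1+\sum_{n=1}^N\frac{|\hat f(-n)|}{n},\qquad f\in L^1(\TT),\quad N\ge3.
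\end{equation}
Consequently, \eqref{eq:conj} is true once the denominator $n$ is replaced on both sides by $n(\log\log(n+2))^{\gamma}$, $\gamma>2$. We do not remove the iterated logarithm, so \eqref{eq:conj} itself remains open. For Jacobi expansions whose parameters are not both half-integers we show that the analogue of \eqref{eq:conj} is false, and that an iterated logarithm cannot be avoided.

The difficulty in passing from \eqref{eq:Klemes} to \eqref{eq:intro} is that $\hat f$ could be concentrated on a sparse set on one side and spread out on the other. We exclude this at most scales by a variational argument, without constructing a dual test function. At each scale we choose a probability measure $\nu$ on the integers which maximizes the difference of a Shannon entropy and a von Neumann entropy. The second order condition at the maximum is a Poincar\'e inequality for polynomials of low degree. It implies that the $L^1(\nu\times\nu)$ and $L^2(\nu\times\nu)$ norms of the centred kernel $(x,y)\mapsto\hat f(n+x+y)$ are comparable, up to a small error. An entropy count shows that at most scales $\nu$ gives weight to every part of the underlying interval, which lets us move from one side to the other.

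Several ingredients have precedents in other subjects. Conditioning a family of vectors at a small cost in entropy is the theme of Lovett's work on the log-rank conjecture \cite{Lovett} and of the reweighting method of Barak, Kothari, and Steurer \cite{BKS}. Our use of von Neumann entropy was suggested by Kerenidis and de Wolf \cite{KdW}. The relation between isoperimetry and the distribution of inner products appears in Jiang, Lee, and Vempala \cite{JLV}. The selection of scales is akin to Tao's entropy decrement argument \cite{Tao}. No result of these papers is used below.

The main result is Theorem \ref{thm:main}, which is \eqref{eq:intro} for measures on $\TT^d$ with an arbitrary open cone in place of the negative half-line. It is proved in Section \ref{S:main}. In Section \ref{S:orth} we transfer it to orthonormal systems with trigonometric asymptotics and discuss sharpness, see Theorem \ref{thm:orth} and Proposition \ref{prop:sharp}. Section \ref{S:Jacobi} treats the Jacobi functions, see Theorem \ref{thm:Jacobi}.

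\subsection*{Notation}
Let $\NN=\{0,1,\ldots\}$ and $\TT=\RR/2\pi\ZZ$. For a complex measure $\mu$ on $\TT^d$ we write $\Vert\mu\Vert$ for its total variation and $\hat\mu(n)=\int e^{-in\cdot\te}d\mu(\te)$. A function $f$ is identified with $f\,d\te$. We put $Q_L=\{0,\ldots,L-1\}^d$ and
\begin{equation*}
\LL_N=\log\log(N+2),\quad N\ge1,\qquad\tau^*=\tau\big(\log\log(16/\tau)\big)^{1/2},\quad0<\tau\le1.
\end{equation*}
Tensors over a Euclidean space carry the Euclidean inner product and norm. For a symmetric tensor $T$, the symbols $T[v]$, $T[v,w]$, and so on denote the result of inserting the given vectors. If $A$ is an operator, then $A_i$ is its action on the $i$-th index of a tensor. We write $X\lesssim Y$ if $X\le CY$, where $C$ depends only on the parameters fixed beforehand, and $X\simeq Y$ if also $Y\lesssim X$.

\section{Two-sided Hardy's inequality}\label{S:main}

\subsection{Entropy and Poincar\'e inequalities}

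Let $\HH$ be a real Euclidean space of finite dimension and let $\tau>0$. Let $X$ be a bounded centred random vector in $\HH$ with covariance $\Sigma$. We call $X$ \emph{$\tau$-regular} if $\tr\Sigma\le1$ and
\begin{gather}
\Sigma\le\tau I,\label{R1}\\
\Var\langle AX,X\rangle\le\tau\tr(A\Sigma A),\label{R2}\\
\Var\big(T[X,X,X]-3\langle t,X\rangle\big)\le\tau^2\,\EE\Vert T[X]\Vert^2,\qquad t=\EE\,T[X,X],\label{R3}
\end{gather}
for all symmetric operators $A$ and symmetric $3$-tensors $T$. This property is preserved by orthogonal maps and by increasing $\tau$.

Suppose that unit vectors $z(x)\in\HH$, $x\in\ZZ^d$, and an integer $\ell\ge2$ are given. Put
\begin{equation*}
\xi(x)=2^{-1/2}(1,z(x))\in\RR\oplus\HH,\qquad Z(x)=\xi(x)^{\otimes\ell}.
\end{equation*}
For a finitely supported probability measure $\nu$ on $\ZZ^d$, the operator $\rho_\nu=\EE_\nu ZZ^T$ is non-negative and has trace $1$. Its von Neumann entropy $S(\rho_\nu)=-\tr\rho_\nu\log\rho_\nu$ is concave in $\nu$ and lies between $0$ and $\ell\log(1+\dim\HH)$. With $H(\nu)=-\sum_x\nu(x)\log\nu(x)$ we define
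\begin{equation}\label{eq:G}
G(\nu)=H(\nu)-2S(\rho_\nu).
\end{equation}

\begin{lm}\label{lm:regular}
There is an absolute constant $C_0\ge1$ with the following property. If $\nu$ maximizes $G$ among the probability measures on $\supp\nu$, then $X=z-\EE_\nu z$ is $C_0/\ell$-regular with respect to $\nu$.
\end{lm}

\begin{proof}
All expectations are taken with respect to $\nu$. We first show that if $\mathbf A$ is a symmetric operator on $(\RR\oplus\HH)^{\otimes\ell}$ and $P=\langle\mathbf AZ,Z\rangle$, then
\begin{equation}\label{eq:var}
\Var P\le\EE\big(\Vert\mathbf AZ\Vert^2-P^2\big).
\end{equation}
Neither side changes when a multiple of the identity is added to $\mathbf A$, so let $\EE P=0$. For small $|s|$ the measure $\nu_s=(1+sP)\nu$ is a probability, and $\rho_{\nu_s}=\rho_\nu+sY$ with $Y=\EE\,PZZ^T$. The operator $Y$ vanishes on the kernel of $\rho_\nu$. In an eigenbasis of $\rho_\nu$ on its range, with eigenvalues $\lambda_a$, the formula for the derivative of a matrix function (see \cite[Chapter V]{Bhatia}) gives
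\begin{equation*}
-\frac{d^2}{ds^2}S(\rho_{\nu_s})\Big|_{s=0}=\sum_{a,b}Y_{ab}^2\,\frac{\log\lambda_a-\log\lambda_b}{\lambda_a-\lambda_b}\ge\sum_{a,b}\frac{2Y_{ab}^2}{\lambda_a+\lambda_b}=:Q,
\end{equation*}
where the quotient means $1/\lambda_a$ if $\lambda_a=\lambda_b$. The second derivative of $H(\nu_s)$ at $0$ is $-\EE P^2$. Hence maximality implies $2Q\le\EE P^2$. By the Cauchy--Schwarz inequality,
\begin{equation*}
(\EE P^2)^2=(\tr\mathbf AY)^2\le Q\tr(\mathbf A^2\rho_\nu)\le\tfrac12\,\EE P^2\cdot\EE\Vert\mathbf AZ\Vert^2,
\end{equation*}
which is \eqref{eq:var}.

Let $p(y)=\langle By,y\rangle$ be a quadratic form on $\RR\oplus\HH$, with $B$ symmetric. For $\mathbf A=\ell^{-1}\sum_iB_i$ we have $P=p(\xi)$ and $\Vert\mathbf AZ\Vert^2-P^2=\ell^{-1}(|B\xi|^2-P^2)$. Thus
\begin{equation}\label{eq:quad}
\Var p(\xi)\lesssim\ell^{-1}\EE|\nabla p(\xi)|^2.
\end{equation}
Next, let $p(y)=B[y,y,y,y]$ with a symmetric $4$-tensor $B$. Regard $B$ as an operator on $2$-tensors, and let $\mathbf A$ be the average of its actions on the $\binom\ell2$ pairs of indices. Then $P=p(\xi)$. Write
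\begin{equation*}
B[\xi,\xi]=P\,\xi\otimes\xi+b\otimes\xi+\xi\otimes b+c,\qquad b\in\xi^\perp,\quad c\in\xi^\perp\otimes\xi^\perp.
\end{equation*}
The tensors obtained from $Z$ by putting $b$ in one position, or $c$ in two positions, are orthogonal to $Z$ and to each other. Therefore
\begin{equation*}
\Vert\mathbf AZ\Vert^2-P^2=\frac4\ell|b|^2+\binom\ell2^{-1}\Vert c\Vert^2.
\end{equation*}
Since $4|b|\le|\nabla p(\xi)|$ and $12\Vert c\Vert\le\Vert\nabla^2p(\xi)\Vert$, quartic forms satisfy
\begin{equation}\label{eq:quart}
\Var p(\xi)\lesssim\ell^{-1}\EE|\nabla p(\xi)|^2+\ell^{-2}\EE\Vert\nabla^2p(\xi)\Vert^2.
\end{equation}
The vector $(1,X)$ is the image of $\xi$ under a fixed linear map of norm at most $2\sqrt2$. Hence \eqref{eq:quad} and \eqref{eq:quart} also hold with $(1,X)$ in place of $\xi$.

We write $(s,y)$ for the points of $\RR\oplus\HH$, and note that $|X|\le2$ and $\tr\Sigma\le1$. The quadratic forms $s\langle v,y\rangle$ and $\langle Ay,y\rangle$ give \eqref{R1} and \eqref{R2} with $\tau\lesssim1/\ell$. For \eqref{R3} take
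\begin{equation*}
p(s,y)=sT[y,y,y]-3s^3\langle t,y\rangle,
\end{equation*}
and put $E=\EE\Vert T[X]\Vert^2$ and $g=T[X,X]-t$. Then $|t|^2\le4E$. Applying \eqref{R2} to each coordinate of $g$, we get $\EE|g|^2\lesssim E/\ell$. At the point $(1,X)$ we have
\begin{equation*}
\nabla_yp=3g,\qquad\partial_sp=\langle g,X\rangle-8\langle t,X\rangle,
\end{equation*}
so $\EE|\nabla p|^2\lesssim E/\ell$ by \eqref{R1}. The blocks of the Hessian are $6T[X]$, $3T[X,X]-9t$, and $-18\langle t,X\rangle$, so $\EE\Vert\nabla^2p\Vert^2\lesssim E$. Now \eqref{eq:quart} gives \eqref{R3}.
\end{proof}

\subsection{Inner products of regular vectors}

\begin{lm}\label{lm:fourth}
Let $0<\tau\le1$, let $X$ and $W$ be independent and $\tau$-regular, and put $\sigma^2=\EE\langle X,W\rangle^2$. Then, with an absolute constant,
\begin{equation*}
\big(\EE\langle X,W\rangle^4\big)^{1/4}\lesssim\sigma+\tau^*.
\end{equation*}
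\end{lm}

\begin{proof}
Let $K=\EE X^{\otimes4}-\Pi$ be the fourth cumulant of $X$, where
\begin{equation*}
\Pi_{abcd}=\Sigma_{ab}\Sigma_{cd}+\Sigma_{ac}\Sigma_{bd}+\Sigma_{ad}\Sigma_{bc}.
\end{equation*}
Let $\Sigma',\Pi',K'$ be the same objects for $W$. Then $\sigma^2=\tr\Sigma\Sigma'$. Since $\langle\Pi,\Pi'\rangle\ge0$, conditions \eqref{R1} and \eqref{R2} yield
\begin{align*}
\EE\langle X,W\rangle^4=\langle K+\Pi,K'+\Pi'\rangle&\le\langle K,K'\rangle+3\EE\langle\Sigma'X,X\rangle^2+3\EE\langle\Sigma W,W\rangle^2\\
&\le\langle K,K'\rangle+6\sigma^4+6\tau^2\sigma^2.
\end{align*}
It therefore suffices to prove that
\begin{equation}\label{eq:KK}
|\langle K,K'\rangle|\lesssim\omega\tau^2(\sigma^2+\tau^2),\qquad\omega=\log\log(16/\tau).
\end{equation}

For a symmetric $3$-tensor $T$, with $t$ as in \eqref{R3},
\begin{equation*}
\langle K[v],T\rangle=\EE\,\langle v,X\rangle\big(T[X,X,X]-3\langle t,X\rangle\big).
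\end{equation*}
As $X$ is centred, \eqref{R3} gives
\begin{equation}\label{eq:Kv}
|\langle K[v],T\rangle|\le\tau\,|\Sigma^{1/2}v|\,\Vert\Sigma_1^{1/2}T\Vert,
\end{equation}
and the same holds for $K'$ and $\Sigma'$. Put $\Lambda=\Sigma+\tau^2I$. Then $\tau^2I\le\Lambda\le2\tau I$ and $\sigma_0^2:=\tr\Lambda\Sigma'\le\sigma^2+\tau^2$. Define the symmetric $4$-tensor
\begin{equation*}
Y=(\Lambda_1+\Lambda_2+\Lambda_3+\Lambda_4)^{-1}K.
\end{equation*}
Regard $K$ and $Y$ as the operators $v\mapsto K[v]$ and $v\mapsto Y[v]$ from $\HH$ to the symmetric $3$-tensors, and let $R=\Lambda_1+\Lambda_2+\Lambda_3$ act on the latter space. Then $RY+Y\Lambda=K$. By \eqref{eq:Kv} the operator $V=R^{-1/2}K\Lambda^{-1/2}$ has norm at most $\tau$.

In eigenbases of $R$ and $\Lambda$, with eigenvalues $r$ and $\lambda$, the matrix of $R^{1/2}Y\Lambda^{-1/2}$ is that of $V$ multiplied entrywise by $(1+\lambda/r)^{-1}$. The Mellin transform of $(1+u)^{-1}$ is $\pi/\sin\pi s$. Hence, for $0<\eta<1$,
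\begin{equation*}
R^{1/2}Y\Lambda^{-1/2}=\frac12\int_\RR\frac{R^{\eta+iu}\,V\Lambda^{-\eta-iu}}{\sin\pi(\eta+iu)}\,du.
\end{equation*}
Take $\eta=1/\log(16/\tau)$. The numerator has operator norm at most $(6/\tau)^\eta\tau\le e\tau$, and the integral of $|\sin\pi(\eta+iu)|^{-1}$ is $O(\omega)$. Thus
\begin{equation*}
\Vert\Lambda_1^{1/2}(Y[v])\Vert\lesssim\omega\tau|\Lambda^{1/2}v|,\qquad v\in\HH.
\end{equation*}
We square this and sum over $v=(\Sigma')^{1/2}e_i$, where $(e_i)$ is an orthonormal basis. By the symmetry of $Y$ the result is
\begin{equation*}
\Vert\Lambda_1^{1/2}(\Sigma_2')^{1/2}Y\Vert\lesssim\omega\tau\sigma_0.
\end{equation*}
Finally, by symmetry, \eqref{eq:Kv} for $K'$, and the Cauchy--Schwarz inequality,
\begin{align*}
|\langle K,K'\rangle|=4|\langle\Lambda_1Y,K'\rangle|&=4\Big|\sum_i\big\langle K'[\Lambda^{1/2}e_i],Y[\Lambda^{1/2}e_i]\big\rangle\Big|\\
&\le4\tau\sigma_0\Vert\Lambda_1^{1/2}(\Sigma_2')^{1/2}Y\Vert\lesssim\omega\tau^2\sigma_0^2.
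\end{align*}
This proves \eqref{eq:KK}.
\end{proof}

\begin{lm}\label{lm:compare}
Let $0<\tau\le1$, let $X=X(x)$ be $\tau$-regular with respect to $\nu$, and let $\nu_0,\nu_1$ be probability measures with $\nu_0,\nu_1\le C_1\nu$. If $U$ is orthogonal and $v(x,y)=\langle X(x),UX(y)\rangle$, then
\begin{equation*}
\EE_{\nu_0\times\nu_0}|v|\lesssim\EE_{\nu_1\times\nu_1}|v|+\tau^*,
\end{equation*}
with a constant depending only on $C_1$.
\end{lm}

\begin{proof}
Put $\sigma^2=\EE_{\nu\times\nu}v^2$. The left-hand side is at most $C_1\sigma$, so we may assume that $\sigma/\tau^*$ is large. Let $\bar\Sigma=\EE_{\nu_1}XX^T\le C_1\Sigma$, and let a prime denote conjugation by $U$. By \eqref{R2} and the Cauchy--Schwarz inequality,
\begin{equation*}
|\tr(\bar\Sigma-\Sigma)A|^2\le C_1\tau\tr(A\Sigma A)
\end{equation*}
for symmetric $A$, and likewise for the primed operators. We use this with $A=\bar\Sigma'$, and its primed version with $A=\Sigma$. Together with \eqref{R1} this gives
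\begin{equation*}
\EE_{\nu_1\times\nu_1}v^2=\tr\bar\Sigma\bar\Sigma'=\tr\Sigma\bar\Sigma'+O(\tau\sigma)=\sigma^2+O(\tau\sigma)\ge\sigma^2/2.
\end{equation*}
Moreover, $\EE_{\nu_1\times\nu_1}v^4\lesssim\sigma^4$ by Lemma \ref{lm:fourth}. H\"older's inequality now yields $\EE_{\nu_1\times\nu_1}|v|\gtrsim\sigma$.
\end{proof}

\subsection{Exceptional scales}

Fix $h\in\ZZ^d\setminus\{0\}$ and put $q=1+\max_i|h_i|$. For a measure $\mu$ on $\TT^d$, $j\in\NN$, and $L=q^j$ let
\begin{gather*}
a_j=L^{-d}\sum_{n\in(-L,L)^d}|\hat\mu(n)|,\\
b_j=L^{-d}\sum_{n\in(-3L,3L)^d}\big(|\hat\mu(n+Lh)|+|\hat\mu(n+2Lh)|\big).
\end{gather*}

\begin{prop}\label{prop:scales}
There is a constant $C$, depending only on $d$ and $h$, with the following property. If $\mu$ is supported on at most $M$ points, $\Vert\mu\Vert=1$, and $0<\tau\le1/2$, then
\begin{equation*}
\#\{j\in\NN:a_j>C(b_j+\tau^*)\}\le C\tau^{-1}\log(M/\tau).
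\end{equation*}
\end{prop}

\begin{proof}
\emph{Step 1. Points of concentration.}
For $\te\in\supp\mu$ let $r(\te)\ge0$ be the radius of the smallest closed ball centred at $\te$ whose $|\mu|$-measure is at least $\tau$. Go through these balls in order of increasing radius, keeping each one that is disjoint from those already kept. The set $\Omega$ of the kept centres satisfies
\begin{equation}\label{eq:Omega}
1\le\#\Omega\le1/\tau,\qquad\Delta(\te):=\dist(\te,\Omega)\le2r(\te),\quad\te\in\supp\mu.
\end{equation}
Call a subset of $\ZZ^d$ \emph{admissible} if $|e^{i(x-y)\cdot\vartheta}-1|\le\tau$ for all its elements $x,y$ and all $\vartheta\in\Omega$. Subsets and translates of admissible sets are admissible. Moreover, $\ZZ^d$ is a union of at most $(8/\tau)^{1/\tau}$ admissible sets.

\emph{Step 2. Choice of the scales.}
Let $\HH$ be $L^2(|\mu|)$ with the real inner product $\operatorname{Re}\int f\bar g\,d|\mu|$, so that $\dim\HH\le2M$. Let $z(x)$ be the function $\te\mapsto e^{-ix\cdot\te}$, put $\ell=\lceil C_0/\tau\rceil$, and define $G$ by \eqref{eq:G}. A translation of $x$ changes $z(x)$ by an orthogonal map, so $G$ is translation invariant.

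Let $G_j$ be the maximum of $G$ over the probability measures whose support is an admissible subset of $Q_{q^j}$. Then $G_0=0$. The uniform measure on a largest admissible subset shows that
\begin{equation*}
G_j\ge jd\log q-D,\qquad D=\tau^{-1}\log(8/\tau)+2\ell\log(2M+1)\lesssim\tau^{-1}\log(M/\tau).
\end{equation*}

Given $j$, put $L=q^j$ and choose a maximizer $\nu$ for $G_{j+1}$. The cube $Q_{qL}$ is the disjoint union of the cubes $Lk+Q_L$, $k\in Q_q$. Let $p^{(j)}=(p^{(j)}_k)_{k\in Q_q}$ be the vector of their $\nu$-measures. We decompose $\nu$ into its conditional measures on these cubes. The chain rule for $H$, concavity of $S$, and translation invariance give $G_{j+1}\le G_j+H(p^{(j)})$. Consequently,
\begin{equation*}
\sum_{j\in\NN}\big(d\log q-H(p^{(j)})\big)\le D.
\end{equation*}
All terms are non-negative. A term is bounded below by a positive constant whenever some $p^{(j)}_k$ is less than $q^{-d}/2$. Next, summing a geometric series, we see that
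\begin{equation*}
\sum_{j\in\NN}\int_{\{q^j\Delta\le2\}}q^j\Delta\,d|\mu|\le4.
\end{equation*}
Therefore, for all but $O(D)$ values of $j$,
\begin{equation}\label{eq:good}
\min_kp^{(j)}_k\ge q^{-d}/2\qquad\text{and}\qquad\int_{\{L\Delta\le2\}}L\Delta\,d|\mu|\le\tau.
\end{equation}
We fix such a $j$ and prove that $a_j\lesssim b_j+\tau^*$.

Choose $k\in Q_q$ such that $k+h\in Q_q$. Let $\nu_0$ and $\nu_1$ be $\nu$ conditioned on $Lk+Q_L$ and on $L(k+h)+Q_L$, respectively. Then $\nu_0,\nu_1\le2q^d\nu$. By Lemma \ref{lm:regular}, the vector $X=z-\EE_\nu z$ is $\tau$-regular.

\emph{Step 3. The linear terms.}
For a bounded function $g$ on $\ZZ^d$ put
\begin{equation*}
\Vert g\Vert_{(L)}=\sup_{a\in\ZZ^d}L^{-d}\sum_{n\in a+Q_L}|g(n)|.
\end{equation*}
The operators $\MM g(n)=\EE_\nu g(n+x)$ and $\MM_1g(n)=\EE_{\nu_1}g(n+x)$ commute and are contractions for this norm. We claim that
\begin{equation}\label{eq:linear}
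\Vert(\MM-\MM_1)\hat\mu\Vert_{(L)}+\Vert(\MM^2-\MM_1^2)\hat\mu\Vert_{(L)}\lesssim\tau.
\end{equation}
It is enough to bound the first term. We have $(\MM-\MM_1)\hat\mu=\widehat{w\mu}$, where
\begin{equation*}
w=\EE_\nu z-\EE_{\nu_1}z=-\EE_{\nu_1}X.
\end{equation*}
Condition \eqref{R1} gives $\int|w|^2d|\mu|\le2q^d\tau$. Also $|w|\lesssim\tau+L\Delta$ pointwise, because $\supp\nu$ is admissible and has diameter $O(L)$. By \eqref{eq:good}, the set $\{L\Delta\le2\}$ contributes $O(\tau)$ to every Fourier coefficient of $w\mu$.

Let $\mu'$ be the restriction of $\mu$ to $\{L\Delta>2\}$. On its support $r(\te)>1/L$ by \eqref{eq:Omega}. Hence every ball of radius $1/(2L)$ has $|\mu'|$-measure less than $\tau$. Poisson summation and Schur's test give, uniformly in $a$,
\begin{align*}
L^{-d}\sum_{n\in\ZZ^d}e^{-|n-a|^2/L^2}|\widehat{w\mu'}(n)|^2&\lesssim\iint\frac{|w(\te)||w(\te')|\,d|\mu'|(\te)\,d|\mu'|(\te')}{(1+L\dist(\te,\te'))^{d+1}}\\
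&\lesssim\tau\int|w|^2d|\mu'|\lesssim\tau^2.
\end{align*}
The claim follows by the Cauchy--Schwarz inequality.

\emph{Step 4. The bilinear term.}
For $n\in\ZZ^d$ let
\begin{align*}
v_n(x,y)&=\hat\mu(n+x+y)-\MM\hat\mu(n+x)-\MM\hat\mu(n+y)+\MM^2\hat\mu(n)\\
&=\int X(x)X(y)e^{-in\cdot\te}\,d\mu(\te).
\end{align*}
Its real and imaginary parts are of the form $\langle X(x),UX(y)\rangle$. Here $U$ is multiplication by a unimodular function followed by complex conjugation, so it is orthogonal on $\HH$. Lemma \ref{lm:compare} gives
\begin{equation}\label{eq:bilinear}
\EE_{\nu_0\times\nu_0}|v_n|\lesssim\EE_{\nu_1\times\nu_1}|v_n|+\tau^*.
\end{equation}

Let $\mathcal N$ be the set of integer points in $-2Lk+(-3L,L)^d$. If $x\in\supp\nu_i$ and $y\in\supp\nu_{i'}$, where $i,i'\in\{0,1\}$, then
\begin{equation*}
\ZZ^d\cap(-L,L)^d\subset\mathcal N+x+y-(i+i')Lh\subset(-3L,3L)^d.
\end{equation*}
Thus $L^{-d}\sum_{n\in\mathcal N}|\hat\mu(n+x+y)|$ is at least $a_j$ if $i=i'=0$, and at most $b_j$ otherwise. Using \eqref{eq:linear} to replace $\MM$ by $\MM_1$, we obtain
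\begin{equation*}
L^{-d}\sum_{n\in\mathcal N}\big(|\MM\hat\mu(n+x)|+|\MM^2\hat\mu(n)|\big)\lesssim b_j+\tau,\qquad x\in\supp\nu_0\cup\supp\nu_1.
\end{equation*}
It follows that
\begin{gather*}
a_j\lesssim L^{-d}\sum_{n\in\mathcal N}\EE_{\nu_0\times\nu_0}|v_n|+b_j+\tau,\\
L^{-d}\sum_{n\in\mathcal N}\EE_{\nu_1\times\nu_1}|v_n|\lesssim b_j+\tau.
\end{gather*}
These bounds and \eqref{eq:bilinear} give $a_j\lesssim b_j+\tau^*$.
\end{proof}

\subsection{Main theorem}

By an \emph{open cone} we mean a non-empty open subset of $\RR^d\setminus\{0\}$ which is invariant under positive dilations.

\begin{thm}\label{thm:main}
Let $d\ge1$, let $\Gamma\subset\RR^d$ be an open cone, and let $\ve>0$. Then
\begin{equation}\label{eq:main}
\sum_{0<|n|\le N}\frac{|\hat\mu(n)|}{|n|^d}\lesssim\LL_N^{2+\ve}\Vert\mu\Vert+\sum_{n\in\Gamma,\ |n|\le N}\frac{|\hat\mu(n)|}{|n|^d},
\end{equation}
uniformly in $N\ge1$ and in complex measures $\mu$ on $\TT^d$.
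\end{thm}

\begin{proof}
Choose $h\in\ZZ^d$ with $h+[-3,3]^d\subset\Gamma$. Then also $2h+[-3,3]^d\subset\Gamma$. Let $q$ be as above, let $J$ be the least integer with $q^J>N$, and put $M=J^2$.

We first reduce to finite support by Maurey's sampling argument. Let $\Vert\mu\Vert=1$, draw $\te_1,\ldots,\te_M$ independently from $|\mu|$, and put
\begin{equation*}
\tilde\mu=\frac1M\sum_{i=1}^M\frac{d\mu}{d|\mu|}(\te_i)\,\delta_{\te_i}.
\end{equation*}
Each Fourier coefficient of $\tilde\mu-\mu$ has expected modulus at most $1/J$, while $\sum_{0<|n|\le N}|n|^{-d}\lesssim J$. So for some sample, replacing $\mu$ by $\tilde\mu$ changes both sums in \eqref{eq:main} by $O(1)$. Since $\Vert\tilde\mu\Vert\le1$, by homogeneity we may assume that $\mu$ has norm $1$ and is supported on at most $M$ points.

The left-hand side of \eqref{eq:main} is $O(\sum_{j\le J}a_j)$. The frequencies occurring in $b_j$ belong to $\Gamma$ and satisfy $|n|\simeq q^j$. They exceed $N$ in modulus for only $O(1)$ values of $j\le J$, and $b_j\lesssim1$. Hence
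\begin{equation*}
\sum_{j\le J}b_j\lesssim1+\sum_{n\in\Gamma,\ |n|\le N}\frac{|\hat\mu(n)|}{|n|^d}.
\end{equation*}
It remains to sum the numbers $c_j=\max(a_j-Cb_j,0)\le2^d$, where $C$ comes from Proposition \ref{prop:scales}. Let $I$ be the least positive integer with $2^I\ge J$, so that $I\lesssim\LL_N$. For $\tau=2^{-i}$, $1\le i\le I$, we have $\tau^*\lesssim2^{-i}\LL_N^\ve$. By the proposition, at most $O(2^i\LL_N)$ of the numbers $c_j$ exceed $C\tau^*$. Therefore
\begin{equation*}
\sum_{j\le J}c_j\lesssim\LL_N+\sum_{i=1}^I2^i\LL_N\cdot2^{-i}\LL_N^\ve+J\,2^{-I}\LL_N^\ve\lesssim\LL_N^{2+\ve}.\qedhere
\end{equation*}
\end{proof}

The case $d=1$, $\Gamma=(-\infty,0)$ is \eqref{eq:intro}. There is also a version without truncation.

\begin{cor}
If $\Gamma\subset\RR^d$ is an open cone and $\gamma>2$, then
\begin{equation*}
\sum_{n\ne0}\frac{|\hat\mu(n)|}{|n|^d\LL_{|n|}^\gamma}\lesssim\Vert\mu\Vert+\sum_{n\in\Gamma}\frac{|\hat\mu(n)|}{|n|^d\LL_{|n|}^\gamma},
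\end{equation*}
uniformly in complex measures $\mu$ on $\TT^d$.
\end{cor}

\begin{proof}
Take $0<\ve<\gamma-2$ and integrate \eqref{eq:main} over $N\in[1,\infty)$ with respect to the positive measure $-d(\LL_N^{-\gamma})$.
\end{proof}

\section{Orthogonal expansions}\label{S:orth}

Let $F\subset\TT$ be finite and non-empty, and from now on let $\Delta(\te)=\dist(\te,F)$. Let $\{\va_n\}_{n\in\ZZ}$ be an orthonormal system in $L^2(\TT)$ whose elements are continuous off $F$. We assume that there are $\eta>0$ and a unimodular function $\chi$, Lipschitz on each arc of $\TT\setminus F$, such that
\begin{equation}\label{cond:C}\tag{C}
\begin{aligned}
|\va_{\pm n}(\te)|&\lesssim(n\Delta(\te))^\eta&&\text{if }n\Delta(\te)\le1,\\
\big|\sqrt{2\pi}\,\va_{\pm n}(\te)-(\chi(\te)e^{in\te})^{\pm1}\big|&\lesssim(n\Delta(\te))^{-\eta}&&\text{if }n\Delta(\te)>1,
\end{aligned}
\end{equation}
uniformly in $n\ge1$ and $\te\notin F$. We write $\langle f,\va_n\rangle=\int f\overline{\va_n}\,d\te$ and
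\begin{equation*}
S_N^\pm(f)=\sum_{n=1}^N\frac{|\langle f,\va_{\pm n}\rangle|}{n}.
\end{equation*}

\subsection{Hardy's inequality}

\begin{thm}\label{thm:orth}
Assume \eqref{cond:C} and let $\ve>0$. Then
\begin{equation}\label{eq:orth}
S_N^+(f)\lesssim\LL_N^{2+\ve}\Vert f\Vert_1+\LL_N\,S_N^-(f),
\end{equation}
uniformly in $N\ge1$ and $f\in L^1(\TT)$. If $\chi^2$ extends continuously to $\TT$, then the factor $\LL_N$ in front of $S_N^-(f)$ can be omitted.
\end{thm}

\begin{proof}
We may assume that $\Vert f\Vert_1=1$ and that $N$ is large. For a function or a measure $g$ on $\TT\setminus F$ put
\begin{equation*}
g^\sharp(k)=\int\big(1-e^{-|k|\Delta(\te)}\big)e^{-ik\te}\,dg(\te),\qquad k\in\ZZ.
\end{equation*}
For fixed $\te$, the sequence $e^{-|k|\Delta(\te)}e^{-ik\te}$ is the Fourier transform of a translated Poisson kernel. Hence $g^\sharp$ is the Fourier transform of a measure of norm at most $2\Vert g\Vert$. We shall also use the elementary bound
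\begin{equation}\label{eq:small}
\sup_{u>0}\sum_{n\ge1}\frac1n\min\Big(nu,\frac1{nu}\Big)^{c}<\infty,\qquad c>0.
\end{equation}
Put $g=\chi f$ and $m=\chi^{-2}$. By \eqref{cond:C} and \eqref{eq:small},
\begin{equation}\label{eq:model}
\begin{aligned}
\sqrt{2\pi}\,S_N^+(f)&=\sum_{n=1}^N\frac{|(mg)^\sharp(n)|}n+O(\Vert f\Vert_1),\\
\sqrt{2\pi}\,S_N^-(f)&=\sum_{n=1}^N\frac{|g^\sharp(-n)|}n+O(\Vert f\Vert_1).
\end{aligned}
\end{equation}
In view of Theorem \ref{thm:main}, it remains to estimate $\sum_{n\le N}|(mg)^\sharp(-n)|/n$.

For $j\ge1$ let $m_j(\te)=\sum_kc_{j,k}e^{ik\te}$ be the Fej\'er mean of $m$ of degree $2^{j-1}$. Then $|m_j|\le1$, and the variation of $m_j$ is at most that of $m$. Since $|m(\te-u)-m(\te)|\lesssim(|u|/\Delta(\te))^{1/2}$, we also have $|m_j-m|\lesssim(2^j\Delta)^{-1/2}$. For $2^j\le n<2^{j+1}$ and $\Delta=\Delta(\te)$,
\begin{equation*}
\sum_kc_{j,k}\big(1-e^{-(n+k)\Delta}\big)e^{i(n+k)\te}=e^{in\te}\big(m_j(\te)-e^{-n\Delta}m_j(\te+i\Delta)\big).
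\end{equation*}
Bernstein's inequality and Taylor's formula give $|m_j(\te+i\Delta)-m_j(\te)|\le e^{n\Delta/2}-1$. So the displayed expression differs from $m(\te)(1-e^{-n\Delta})e^{in\te}$ by at most a constant times $\min(n\Delta,(n\Delta)^{-1})^{1/2}$.

Let $J$ be the largest integer with $2^{J+2}\le N$. Let $u_j(n)=g^\sharp(-n)$ for $2^{j-1}\le n<2^{j+2}$, and $u_j(n)=0$ otherwise. By \eqref{eq:small},
\begin{equation}\label{eq:blocks}
\sum_{n=1}^N\frac{|(mg)^\sharp(-n)|}n\lesssim1+\sum_{j=1}^J2^{-j}\sum_{2^j\le n<2^{j+1}}\Big|\sum_kc_{j,k}u_j(n+k)\Big|.
\end{equation}
We have $|u_j|\le1$. By \eqref{eq:model}, the numbers $s_j=2^{-j}\Vert u_j\Vert_{\ell^1}$ satisfy $\sum_{j=1}^Js_j\lesssim S_N^-(f)+1$.

If $m$ is continuous, then it is Lipschitz, and so its Fourier series converges absolutely. In this case $\sum_k|c_{j,k}|\lesssim1$, and the $j$-th term in \eqref{eq:blocks} is $O(s_j)$, as required.

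In general we use Stechkin's theorem (see \cite{EG}): a function of bounded variation is a Fourier multiplier on $\ell^p(\ZZ)$, $1<p\le2$, with norm at most $C/(p-1)$ times the sum of its supremum and its variation. By H\"older's inequality the $j$-th term in \eqref{eq:blocks} is then $O(s_j^{1/p}/(p-1))$. Choose $p$ so that $1-1/p=1/\log J$. Then $s_j^{1/p}\le e(s_j+1/J)$, and the right-hand side of \eqref{eq:blocks} is $O(\LL_N(S_N^-(f)+1))$.
\end{proof}

\subsection{Sharpness}

\begin{prop}\label{prop:sharp}
Assume \eqref{cond:C}, and suppose that $\chi^2$ does not extend continuously to $\TT$. Then for every large $N$ there is $f\in L^1(\TT)$ such that
\begin{equation*}
\Vert f\Vert_1\le(\log N)^{1/2},\qquad S_N^-(f)\lesssim\log N,\qquad S_N^+(f)\gtrsim\LL_N\log N.
\end{equation*}
In particular, the factor $\LL_N$ in front of $S_N^-(f)$ in \eqref{eq:orth} cannot be replaced by $o(\LL_N)$.
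\end{prop}

\begin{proof}
Let $m=\chi^{-2}$ have different one-sided limits $m_\pm$ at $\te_0\in F$. Put $K=\lfloor(\log N)^{1/2}\rfloor$, $t=2\pi/K^2$, $\te_k=\te_0+(k+\frac12)t$, and
\begin{equation*}
g=\sum_{|k|<K}\Big(1-\frac{|k|}K\Big)\delta_{\te_k},\qquad f=\chi^{-1}g.
\end{equation*}
The measure $f$ has norm $K$, and \eqref{eq:model} holds for it as well. It suffices to prove the estimates for this measure. Indeed, the functions $\va_n$ are continuous at the points $\te_k$, so the masses can afterwards be spread over short arcs.

Since $\Delta(\te_k)\ge t/2$, replacing $g^\sharp$ and $(mg)^\sharp$ by $\hat g$ and $\widehat{mg}$ changes the sums in \eqref{eq:model} by $O(K\log K)$. The moduli of $\hat g$ and $\widehat{mg}$ are $K^2$-periodic and bounded by $K$. By partial summation, any such sequence $(b_n)$ with mean $\bar b$ satisfies
\begin{equation*}
\sum_{n=1}^N\frac{b_n}n=\bar b\log N+O(K\log K).
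\end{equation*}
Now $|\hat g(\pm n)|$ is the value of the Fej\'er kernel at $nt$, and its mean is $1$. Hence $S_N^-(f)\lesssim\log N$.

On the other hand, $m(\te_k)$ is within $O(1/K)$ of $m_+$ for $k\ge0$, and of $m_-$ for $k<0$. With $\zeta=e^{-int}$ this gives
\begin{equation*}
|\widehat{mg}(n)|\ge|m_+-m_-|\,\Big|\sum_{k=0}^{K-1}\Big(1-\frac kK\Big)\zeta^k\Big|-|\hat g(n)|-O(1).
\end{equation*}
For $K\le n\le K^2/2$ we have $|1-\zeta|\ge4/K$, and so
\begin{equation*}
\Big|\sum_{k=0}^{K-1}\Big(1-\frac kK\Big)\zeta^k\Big|=\Big|\frac1{1-\zeta}-\frac{\zeta(1-\zeta^K)}{K(1-\zeta)^2}\Big|\ge\frac1{2nt}.
\end{equation*}
Thus the mean of $|\widehat{mg}|$ is at least a constant times $\log K\simeq\LL_N$ for large $N$. This proves the lower bound for $S_N^+(f)$.
\end{proof}

\section{Jacobi trigonometric functions}\label{S:Jacobi}

Let $\al,\be>-1/2$, and let $P_k^{\al,\be}$ be the Jacobi polynomials. The functions
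\begin{equation*}
\phi_k^{\al,\be}(\te)=c_k^{\al,\be}\Big(\sin\frac\te2\Big)^{\al+1/2}\Big(\cos\frac\te2\Big)^{\be+1/2}P_k^{\al,\be}(\cos\te),\qquad k\in\NN,
\end{equation*}
form an orthonormal basis of $L^2(0,\pi)$, with normalizing constants $c_k^{\al,\be}=(2k)^{1/2}(1+O(1/k))$. Hardy's inequality on $H^1$ holds for this basis with the sharp exponent $1$, see \cite{KS,Plewa}. The conjugate of $\phi_n^{\al,\be}$ is $\phi_{n-1}^{\al+1,\be+1}$. Accordingly, for $\te\in(-\pi,\pi)$ we put $\va_0(\te)=2^{-1/2}\phi_0^{\al,\be}(|\te|)$ and
\begin{equation}\label{eq:Jac}
\va_{\pm n}(\te)=\frac12\Big(\phi_n^{\al,\be}(|\te|)\pm i\operatorname{sgn}(\te)\,\phi_{n-1}^{\al+1,\be+1}(|\te|)\Big),\qquad n\ge1.
\end{equation}
This is an orthonormal basis of $L^2(\TT)$, known as the Jacobi system of exponential type (cf. \cite{XSL}). In the limiting case $\al=\be=-1/2$ it is the trigonometric system.

\begin{thm}\label{thm:Jacobi}
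Let $\al,\be>-1/2$ and $\ve>0$. Put $C_N=1$ if $\al+1/2$ and $\be+1/2$ are both integers, and $C_N=\LL_N$ otherwise. Then the system \eqref{eq:Jac} satisfies
\begin{equation*}
\sum_{n=1}^N\frac{|\langle f,\va_n\rangle|}n\lesssim\LL_N^{2+\ve}\Vert f\Vert_1+C_N\sum_{n=1}^N\frac{|\langle f,\va_{-n}\rangle|}n,
\end{equation*}
uniformly in $N\ge1$ and $f\in L^1(\TT)$. In both cases the order of $C_N$ is sharp.
\end{thm}

\begin{proof}
We verify \eqref{cond:C} with $F=\{0,\pi\}$ and $\eta=\min(\al+1/2,\be+1/2,1)$. By \cite[(7.32.5)]{Szego}, $P_n^{\al,\be}(\cos\te)=O(n^\al)$ for $0\le\te\le1/n$. Together with $P_n^{\al,\be}(-u)=(-1)^nP_n^{\be,\al}(u)$, this gives the first line of \eqref{cond:C}.

By \cite[Theorem 8.21.13]{Szego}, for fixed $c>0$ and $c/n\le\te\le\pi-c/n$,
\begin{equation*}
\phi_n^{\al,\be}(\te)=\sqrt{\frac2\pi}\cos\Big(n\te+\frac{\al+\be+1}2\te-\frac{(2\al+1)\pi}4\Big)+O\Big(\frac1{n\sin\te}\Big).
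\end{equation*}
The same formula, applied to $\phi_{n-1}^{\al+1,\be+1}$, produces the sine of the same angle. Hence the second line of \eqref{cond:C} holds with
\begin{equation*}
\chi(\te)=\exp\Big(i\,\frac{\al+\be+1}2\te-i\operatorname{sgn}(\te)\frac{(2\al+1)\pi}4\Big),\qquad0<|\te|<\pi.
\end{equation*}
The ratios of the one-sided limits of $\chi^2$ at $0$ and at $\pi$ are $e^{\pm i(2\al+1)\pi}$ and $e^{\pm i(2\be+1)\pi}$, respectively. So $\chi^2$ is continuous on $\TT$ exactly when $\al+1/2$ and $\be+1/2$ are integers. The inequality follows from Theorem \ref{thm:orth}.

If $C_N=\LL_N$, then sharpness is Proposition \ref{prop:sharp}. If $C_N=1$, take $f\ge0$ of integral $1$ concentrated sufficiently close to $\pi/2$. By \eqref{cond:C} both sums are then comparable to $\log N$, so $C_N$ cannot be replaced by $o(1)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BKS}
{\sc Barak, B., Kothari, P., and Steurer, D.}
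Quantum entanglement, sum of squares, and the log rank conjecture.
arXiv:1701.06321, 2017.

\bibitem{Bhatia}
{\sc Bhatia, R.}
{\em Matrix analysis}. Springer, New York, 1997.

\bibitem{EG}
{\sc Edwards, R.~E., and Gaudry, G.~I.}
{\em Littlewood--Paley and multiplier theory}. Springer, Berlin, 1977.

\bibitem{HL}
{\sc Hardy, G.~H., and Littlewood, J.~E.}
Some new properties of Fourier constants.
{\em Math. Ann. 97\/} (1927), 159--209.

\bibitem{JLV}
{\sc Jiang, H., Lee, Y.~T., and Vempala, S.~S.}
A generalized central limit conjecture for convex bodies.
In {\em Geometric aspects of functional analysis}, Lecture Notes in Math. 2266. Springer, 2020.

\bibitem{Kanjin}
{\sc Kanjin, Y.}
Hardy's inequalities for Hermite and Laguerre expansions.
{\em Bull. London Math. Soc. 29\/} (1997), 331--337.

\bibitem{KS}
{\sc Kanjin, Y., and Sato, K.}
Hardy's inequality for Jacobi expansions.
{\em Math. Inequal. Appl. 7\/} (2004), 551--555.

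\bibitem{KdW}
{\sc Kerenidis, I., and de Wolf, R.}
Exponential lower bound for 2-query locally decodable codes via a quantum argument.
{\em J. Comput. System Sci. 69\/} (2004), 395--420.

\bibitem{Klemes}
{\sc Klemes, I.}
A note on Hardy's inequality.
{\em Canad. Math. Bull. 36\/} (1993), 442--448.

\bibitem{Lovett}
{\sc Lovett, S.}
Communication is bounded by root of rank.
{\em J. ACM 63\/} (2016), Art. 1.

\bibitem{MPS}
{\sc McGehee, O.~C., Pigno, L., and Smith, B.}
Hardy's inequality and the $L^1$ norm of exponential sums.
{\em Ann. of Math. (2) 113\/} (1981), 613--618.

\bibitem{Plewa}
{\sc Plewa, P.}
Sharp Hardy's inequality for orthogonal expansions in $H^p$ spaces.
{\em J. Fourier Anal. Appl. 30}, 1 (2024); arXiv:2005.06940.

\bibitem{Sab1}
{\sc Sababheh, M.}
Two-sided probabilistic versions of Hardy's inequality.
{\em J. Fourier Anal. Appl. 13\/} (2007), 577--587.

\bibitem{Sab2}
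{\sc Sababheh, M.}
A study of the real Hardy inequality.
{\em J. Inequal. Pure Appl. Math. 10}, 4 (2009), Art. 104.

\bibitem{Szego}
{\sc Szeg\H{o}, G.}
{\em Orthogonal polynomials}, fourth ed. AMS, Providence, R.I., 1975.

\bibitem{Tao}
{\sc Tao, T.}
The logarithmically averaged Chowla and Elliott conjectures for two-point correlations.
{\em Forum Math. Pi 4\/} (2016), e8.

\bibitem{XSL}
{\sc Xue, Z., Shi, Y., and Li, Z.}
Multipliers for Jacobi expansions in the Hardy spaces.
{\em J. Inequal. Appl.\/} (2020), Art. 34.

\end{thebibliography}

\end{document}
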